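# Confinement of monopoles by continuous vortices in chiral superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the energy which confines magnetic monopoles in an isotropic chiral superconductor of type II. For a monopole and an antimonopole at a large distance $R$ it is $\sigma R+{\rm const}\cdot(\ln R)^{3/2}$, and both coefficients are found exactly. They follow from matching upper and lower bounds in the full Ginzburg–Landau theory, in which Abrikosov and half-quantum vortices are allowed and no symmetry of the fields is assumed. The confining string is a continuous texture, whose width is $R^{1/2}$ up to logarithms. Singular vortices occupy a vanishing fraction of its length. We also show that the hedgehog in a spherical droplet is a harmonic trap for the monopole, and find its stiffness. The law for the pair holds for semilocal strings as well.

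## I. Introduction

A superconductor expels magnetic flux, while a magnetic monopole must emit it. The smallest flux allowed by the Dirac condition is $\Phi_0=hc/e$ [1], and Grand Unified Theories contain monopoles with this flux [2]. In a conventional type II superconductor the flux is carried away by two Abrikosov vortices, and their tension confines the monopole [3].

Volovik pointed out that a chiral superconductor offers another way out [4]. Its flux can spread radially along a hedgehog of the orbital vector $\hat{\bf l}$. A hedgehog without a monopole must be fed by vortices, and the combined object is the nexus. He concluded on topological grounds that a monopole and a hedgehog are tied by a piece of Abrikosov vortex, so that the nexus traps the monopole. The energy of this confinement was not calculated.

Several ingredients of such a calculation are known. The flux $\Phi_0$ can be carried by a continuous vortex, or skyrmion line [5,6]. In triplet superconductors its energy decreases with its radius and tends to a finite limit [7,8]. Hindmarsh found the same tendency to expand for type II semilocal strings, together with the logarithmically divergent inertia of the radius [9]. For a unit vector field without a gauge field, Brezis, Coron and Lieb proved that the energy of two opposite hedgehogs is exactly linear in their distance [10]. On the other hand, it has been argued that a semilocal string of finite length spreads until confinement is lost [11,12]. Recent work treats quantum corrections for closed strings of this kind [13].

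Here we determine the energy of the string with monopoles at its ends. Let $\lambda$ be the penetration depth and $\kappa>1/\sqrt2$ the Ginzburg–Landau parameter. We show that for $R\gg\lambda$

$$
E(R)=\sigma\left[R+\lambda\sqrt{\frac{32}{27}\Big(1-\frac1{2\kappa^2}\Big)}\;\ln^{3/2}\frac R\lambda+O\Big(\lambda\ln^{1/2}\frac R\lambda\,\ln\ln\frac R\lambda\Big)\right],
\qquad \sigma=\frac{\Phi_0^2}{32\pi^2\lambda^2}. \tag{1}
$$

The tension $\sigma$ is the limiting line energy of Refs. [7,8]. At large $\kappa$ it is smaller than that of two Abrikosov vortices by a factor $\ln\kappa$. The main new result is the second term, which has no counterpart in the sigma model of Ref. [10] and grows without bound. Its derivation also gives the width of the string and limits the length of any singular vortex in it.

## II. Symmetry and energy

### A. Order parameter

The order parameter is a complex matrix $\Psi_{\alpha i}$, with spin index $\alpha$ and orbital index $i$. The vacuum manifold ${\cal M}$ of the chiral phase consists of the matrices

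$$
\Psi_{\alpha i}=\hat d_\alpha\,(\hat e^{(1)}_i+i\hat e^{(2)}_i)/\sqrt2,\qquad \hat{\bf l}=\hat{\bf e}^{(1)}\times\hat{\bf e}^{(2)}, \tag{2}
$$

where $\hat{\bf d}$ is a unit vector and $\hat{\bf e}^{(1)},\hat{\bf e}^{(2)}$ are orthonormal. We consider an amorphous material without spin-orbit coupling, and use the one-constant gradient energy, as in Ref. [8]. With lengths in units of $\sqrt2\lambda$ and energy per length in units of $\sigma/4\pi$, the energy density is

$$
f=|D\Psi|^2+\tfrac12{\bf B}^2+\tfrac\beta2s^2+Q(\Psi),\qquad D=\nabla-i{\bf A},\quad s=1-|\Psi|^2,\quad \beta=2\kappa^2>1. \tag{3}
$$

Here $Q\ge0$ is an invariant quartic form which vanishes on ${\cal M}$. Every Ginzburg–Landau potential with a chiral ground state has this form. We assume that ${\cal M}$ is its only minimum and is nondegenerate, so that

$$
\tfrac\beta2s^2+Q\ge C^{-1}(h^2+h^4),\qquad h={\rm dist}(\Psi,{\cal M}). \tag{4}
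$$

Throughout, $C$ denotes positive constants depending only on $\beta$ and $Q$, and $b=1-1/\beta$.

The monopoles are points with $\nabla\cdot{\bf B}=\pm4\pi\delta^3$. We admit all fields of finite energy which are smooth, in local gauges, away from these points. In the unit ball around each monopole we replace ${\bf B}^2$ by $({\bf B}-{\bf B}_C)^2$, where ${\bf B}_C$ is its Coulomb field. This removes only a constant self-energy: the cross term vanishes, because ${\bf B}-{\bf B}_C$ has zero flux through each concentric sphere.

Let ${\bf j}={\rm Im}\,\Psi^\dagger D\Psi$ be the current. Where $\Psi\in{\cal M}$, differentiation of Eq. (2) gives ${\bf j}=\hat e^{(1)}_i\nabla\hat e^{(2)}_i-{\bf A}$ and

$$
|D\Psi|^2={\bf j}^2+|\nabla\hat{\bf d}|^2+\tfrac12|\nabla\hat{\bf l}|^2,\qquad
({\bf B}+\nabla\times{\bf j})_3=J(\hat{\bf l})\equiv\hat{\bf l}\cdot\partial_1\hat{\bf l}\times\partial_2\hat{\bf l}. \tag{5}
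$$

The second identity is the Mermin–Ho relation [5].

Any texture $\hat{\bf l}$ defines a *currentless state*. One takes $\hat{\bf d}$ constant, chooses the frame locally, and puts ${\bf A}=\hat e^{(1)}_i\nabla\hat e^{(2)}_i$. Different choices of the frame differ by gauge transformations. In this state $B_3=J(\hat{\bf l})$, with cyclic formulas for the other components, and the hedgehogs are precisely the monopoles.

### B. Topological bound

For arbitrary $\Psi$ define the vorticity

$$
\boldsymbol\omega={\bf B}+\nabla\times{\bf j},\qquad \omega_3=2\,{\rm Im}\,(D_1\Psi)^\dagger D_2\Psi+B_3s. \tag{6}
$$

It has the same sources as ${\bf B}$. With $D_\pm=D_1\pm iD_2$, Bogomolny's rearrangement [14] reads

$$
f=\omega_3+|D_3\Psi|^2+\tfrac12(B_1^2+B_2^2)+\Big[|D_+\Psi|^2+\tfrac12(B_3-s)^2+\tfrac12(\beta-1)s^2+Q\Big]. \tag{7}
$$

The third axis is arbitrary, so $f\ge|\boldsymbol\omega|$ everywhere, including the cores of integer and fractional vortices.

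We also need an orbital vector which is defined inside such cores. For two points of ${\cal M}$, Eq. (2) gives $|\Psi^\dagger\Psi'|\le(1+\hat{\bf l}\cdot\hat{\bf l}')/2$, and hence $|\hat{\bf l}-\hat{\bf l}'|\le\sqrt2\,|\Psi-\Psi'|$. By Kirszbraun's theorem, a Lipschitz map between subsets of Euclidean spaces extends to the whole space with the same constant. We extend $\hat{\bf l}$ in this way and average over the phase of $\Psi$. The result is a gauge-invariant vector ${\bf n}(\Psi)$ with Lipschitz constant $\sqrt2$, so that

$$
{\bf n}=\hat{\bf l}\ \text{ on }{\cal M},\qquad |\partial_k{\bf n}|^2\le2|D_k\Psi|^2. \tag{8}
$$

## III. Continuous vortices in chiral superconductors

In this section we work in a plane $z={\rm const}$. The operators $\nabla$ and $D$, the $L^p$ norms $\|\cdot\|_p$ and the scalar product $\langle\cdot,\cdot\rangle$ are two-dimensional, and $B=B_3$.

### A. Lumps

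A texture of degree one, $\int J=4\pi$, has $\int|\nabla\hat{\bf l}|^2\ge8\pi$. Equality holds for the Belavin–Polyakov lumps [15], which are the rotations and translations of

$$
\hat{\bf l}_a=\frac{(2ax_1,\,2ax_2,\,a^2-\rho^2)}{a^2+\rho^2},\qquad
J_a\equiv J(\hat{\bf l}_a)=\frac{4a^2}{(a^2+\rho^2)^2},\qquad \|J_a\|_2^2=\frac{16\pi}{3a^2}. \tag{9}
$$

Here $\rho^2=x_1^2+x_2^2$, and $a$ is the radius of the lump. We use the rigidity theorem of Bernand-Mantel, Muratov and Simon [16]. It states that for every unit vector field of degree one with $\nabla\hat{\bf l}\in L^2$ there is a lump such that

$$
\|\nabla(\hat{\bf l}-\hat{\bf l}_a)\|_2^2\le C\big(\|\nabla\hat{\bf l}\|_2^2-8\pi\big), \tag{10}
$$

with a universal constant.

### B. Cross sections with small excess energy

Suppose that $\int\omega_3=4\pi$. The excess energy of the plane is the integral of the bracket in Eq. (7):

$$
\delta=\int d^2x\,\Big[|D_+\Psi|^2+\tfrac12(B-s)^2+\tfrac12(\beta-1)s^2+Q\Big]. \tag{11}
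$$

We show that there is a small $\delta_0>0$ with the following property. If $\delta\le\delta_0$, there exist a lump $\hat{\bf l}_a$ and a field $Y$, lying in ${\cal M}$ on the whole plane and having orbital vector $\hat{\bf l}$, such that

$$
\|\Psi-Y\|_2+\|{\bf n}-\hat{\bf l}\|_2+\|\nabla(\hat{\bf l}-\hat{\bf l}_a)\|_2\le C\sqrt\delta, \tag{12}
$$

$$
\delta\ge(1-C\sqrt\delta)\,\frac{\gamma}{a^2},\qquad \gamma=\frac{8\pi b}{3}. \tag{13}
$$

Minimizing the bracket over $s$, and using Eqs. (4) and (7), we first obtain

$$
\tfrac b2\|B\|_2^2\le\delta,\qquad \|D_+\Psi\|_2^2+\|h\|_2^2+\|h\|_4^4\le C\delta,\qquad \|D\Psi\|_2^2\le4\pi+\delta. \tag{14}
$$

*(i) Smoothing.* Consider the Hilbert space with norm $\|\zeta\|_H^2=\|D\zeta\|_2^2+\|\zeta\|_2^2$. Since $|\nabla|\zeta||\le|D\zeta|$, the Sobolev inequality gives $\|\zeta\|_4\le C\|\zeta\|_H$. Define $\eta$ in this space by

$$
\langle\eta,\zeta\rangle_H=\langle D\Psi,D\zeta\rangle=\langle D_+\Psi,D_+\zeta\rangle+\langle B\Psi,\zeta\rangle\quad\text{for all }\zeta. \tag{15}
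$$

The last equality uses $D_\mp D_\pm=D^2\pm B$. By Eq. (14) and $|\Psi|\le1+h$, the right-hand side is at most $C\sqrt\delta\,\|\zeta\|_H$. Thus $\|\eta\|_H\le C\sqrt\delta$.

The smoothed field $X=\Psi-\eta$ obeys $D^2X=-\eta$. Taking $\zeta=\eta$ in Eq. (15) shows that $\|DX\|_2\le\|D\Psi\|_2$. Kato's inequality gives $(1-\nabla^2)|X|\le|\Psi|\le1+h$. The Green function of $1-\nabla^2$ is positive and square integrable, so $|X|\le1+C\sqrt\delta$.

Now let $F=D_\mp X$. Then $D_\pm F=-\eta\mp BX$ has $L^2$ norm at most $C\sqrt\delta$. The Ladyzhenskaya inequality gives $\|F\|_4^2\le C\|F\|_2\|DF\|_2\le C\|DF\|_2$. Therefore

$$
\|DF\|_2^2=\|D_\pm F\|_2^2\pm\int B|F|^2\le C\delta+C\sqrt\delta\,\|DF\|_2 .
$$

To avoid assuming that $\|DF\|_2$ is finite, one applies this to $F$ times a cutoff of radius $r$ and lets $r\to\infty$. It follows that $\|DF\|_2\le C\sqrt\delta$, and hence

$$
\|DX\|_4^2\le C\sqrt\delta. \tag{16}
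$$

*(ii) Projection on the vacuum manifold.* Put $h_X={\rm dist}(X,{\cal M})$. Then $\|h_X\|_2\le\|h\|_2+\|\eta\|_2\le C\sqrt\delta$ and $|\nabla h_X|\le|DX|$. By Eq. (16) and Morrey's inequality on unit discs, $h_X\le C\delta^{1/4}$ everywhere.

For small $\delta_0$ the point $Y\in{\cal M}$ nearest to $X$ is therefore well defined, and $\|\Psi-Y\|_2\le C\sqrt\delta$. The same bound for ${\bf n}-\hat{\bf l}$ follows from the Lipschitz property of ${\bf n}$. The projection commutes with gauge transformations, so $|DY|^2\le(1+Ch_X)|DX|^2$. With Eq. (5) this gives

$$
\|{\bf j}_Y\|_2^2+\tfrac12\|\nabla\hat{\bf l}\|_2^2\le4\pi+\delta+C\|h_X\|_2\|DX\|_4^2\le4\pi+C\delta, \tag{17}
$$

where ${\bf j}_Y$ is the current of $Y$.

The integrable function $J(\hat{\bf l})-\omega_3$ is the curl of ${\bf j}_Y-{\bf j}$. This field belongs to $L^2+L^{4/3}$, because $|{\bf j}|\le(1+h)|D\Psi|$. Integrating against a cutoff of radius $r\to\infty$ shows that its curl has zero integral. So $\hat{\bf l}$ has degree one and $\|\nabla\hat{\bf l}\|_2^2\ge8\pi$. Equation (17) now yields $\|{\bf j}_Y\|_2^2\le C\delta$ and $\|\nabla\hat{\bf l}\|_2^2-8\pi\le C\delta$. Together with Eq. (10), this proves Eq. (12).

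*(iii) Magnetic energy.* The function $\frac12|\nabla\hat{\bf l}|^2-J(\hat{\bf l})$ is nonnegative and has integral at most $C\delta$, while $J_a=\frac12|\nabla\hat{\bf l}_a|^2$. Hence Eq. (12) gives $\|J(\hat{\bf l})-J_a\|_1\le C\sqrt\delta$.

Multiply $B=J(\hat{\bf l})-(\nabla\times{\bf j}_Y)_3$ by $J_a$ and integrate by parts. Both $\|J_a\|_\infty$ and $\|\nabla J_a\|_2$ are proportional to $a^{-2}$, so

$$
\int BJ_a\ge(1-C\sqrt\delta)\,\|J_a\|_2^2 .
$$

The Schwarz inequality and the first bound in Eq. (14) give Eq. (13).

### C. Radius at a given resolution

The radius $a$ is defined only in planes with small excess energy. We need a substitute which exists in every plane and depends continuously on $z$. Let $P_\mu$ be the projector on the planar wave vectors with $k<\mu$, and put

$$
g_\mu(z)=\frac{\|P_\mu\nabla{\bf n}\|_2}{\sqrt{4\pi}\,\mu}. \tag{18}
$$

For ${\bf k}\ne0$, the unitary Fourier transform of the lump with $a=1$ has squared modulus $4(K_0^2+K_1^2)$, where $K_0(k)$ and $K_1(k)$ are modified Bessel functions. Thus

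$$
\|P_\mu\nabla\hat{\bf l}_a\|_2=\Gamma(a\mu),\qquad \Gamma(x)^2=8\pi\int_0^xk^3(K_0^2+K_1^2)\,dk . \tag{19}
$$

The function $\Gamma$ is increasing, and $\Gamma(x)=\sqrt{4\pi}\,x\,(1+O(x))$ at small $x$. So $g_\mu\approx a$ for a lump with $a\mu\ll1$.

Since $\|P_\mu\nabla\partial_z{\bf n}\|_2\le\mu\|\partial_z{\bf n}\|_2$, the function $g_\mu(z)$ is absolutely continuous. Its derivative obeys

$$
4\pi\mu^2(\partial_zg_\mu)^2\le\int_{k<\mu}k^2\,|\widehat{\partial_z{\bf n}}|^2\,d^2k .
$$

Integrate with the measure $d\mu/\mu^3$, using $\int_k^\infty d\mu/\mu^3=1/2k^2$. With Eq. (8) we obtain

$$
4\pi\int_0^\infty(\partial_zg_\mu)^2\,\frac{d\mu}\mu\le\tfrac12\|\partial_z{\bf n}\|_2^2\le\|D_3\Psi\|_2^2. \tag{20}
$$

Each logarithmic interval of wavelengths thus contributes the same stiffness $4\pi$ to the radius. This is an exact form of the logarithmic inertia of Ref. [9].

## IV. Nexus in a droplet as a trap for the monopole

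Consider a spherical droplet of large radius $R_0$. On its surface let $\Psi\in{\cal M}$, with $\hat{\bf l}$ along the outward normal. Let $U({\bf p})$ be the infimum of the energy with one monopole at ${\bf p}$, and put $q=|{\bf p}|/R_0$. For $q\le q_0<1$ we show that

$$
4\pi R_0\Big(1+\frac{q^2}3\Big)-4\pi\ \le\ U({\bf p})\ \le\ 4\pi R_0\Big(1+\frac{q^2}3+\frac{q^4}{15}+\dots\Big)+C(q_0), \tag{21}
$$

where the coefficient of $q^{2k}$ on the right is $1/(4k^2-1)$ for $k\ge1$.

The lower bound uses the duality argument of Ref. [10]. Outside the unit ball around ${\bf p}$ one has $f\ge\boldsymbol\omega\cdot\nabla|{\bf r}-{\bf p}|$ and $\nabla\cdot\boldsymbol\omega=0$. By Eq. (5), the normal component of $\boldsymbol\omega$ on the surface is $1/R_0^2$. The mean of $|{\bf r}-{\bf p}|$ over the surface is $R_0(1+q^2/3)$. Integration by parts gives the left side of Eq. (21), the term $-4\pi$ coming from the unit sphere.

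For the upper bound, take the currentless state in which $\hat{\bf l}$ is constant along each ray from ${\bf p}$ and equals the normal at the point where the ray meets the surface. Within distance 2 of ${\bf p}$, deform it into the radial hedgehog, which fills the unit ball. This deformation and the magnetic field cost a bounded energy.

Let $\ell$ be the length of a ray and $\alpha$ its angle with the normal. The map from ray directions to normals stretches by the factors $\ell/R_0$ and $\ell/(R_0\cos\alpha)$. The gradient energy is therefore $4\pi$ times the surface average of $\frac12\ell\,(\cos\alpha+1/\cos\alpha)$. If $x$ is the cosine of the angle between ${\bf p}$ and the normal, then $\ell^2=R_0^2(1-2qx+q^2)$ and $\ell\cos\alpha=R_0(1-qx)$. Averaging over $-1<x<1$ gives

$$
4\pi R_0\Big[\frac32-\frac{1-q^2}{2q}\,{\rm artanh}\,q\Big],
$$

whose expansion is the series in Eq. (21).

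In physical units, for $\sqrt{\lambda R_0}\ll|{\bf p}|\ll R_0$,

$$
U({\bf p})-U(0)\simeq\frac{\sigma|{\bf p}|^2}{3R_0}.
$$

The droplet does trap the monopole, as proposed in Ref. [4]. The trap is harmonic, with stiffness $2\sigma/3R_0$, because it is cheaper to drag the hedgehog along than to stretch an Abrikosov vortex.

## V. Interaction of magnetic monopoles in chiral superconductors

Place a monopole at the origin and an antimonopole at $z=R$ in an infinite sample. Let $E(R)$ be the infimum of the energy, and put $L=\ln R$. In our units Eq. (1) reads

$$
E(R)=4\pi R+c_*L^{3/2}+O(L^{1/2}\ln L),\qquad c_*=\frac{16\pi}3\sqrt{\frac b3}. \tag{22}
$$

The magnetic energy $\gamma/a^2$ makes the string expand, and the stiffness in Eq. (20) resists the expansion. We first construct a string which balances the two, and then show that no configuration does better to this accuracy.

### A. Expanding string

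Let $y=z(R-z)/R$, so that $|y'|\le1$ and $1/y=1/z+1/(R-z)$. For $y$ above a large constant $y_0$, take $\hat{\bf l}=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$, where $\phi$ is the azimuth and

$$
\cot\frac\theta2=F\equiv\frac{a(z)}\rho\,\chi\Big(\frac\rho y\Big),\qquad a^2=4\sqrt{\frac b3}\,\frac y{\sqrt{\ln y}} . \tag{23}
$$

The smooth nonincreasing cutoff $\chi$ equals 1 below $1/2$ and 0 above 1. Form the currentless state and multiply $\Psi$ by $\sqrt{1-s}$, with $s=B_3/\beta$. Note that $0\le B_3\le C/a^2$ and $|a'|\le a/2y$.

Near each end, join this state to the radial hedgehog with $s=0$, which fills the unit ball. At the origin this is done by interpolating $\rho F$ smoothly between $a\chi$, the hedgehog value $|{\bf r}|+z$, and zero. The other end is the mirror image. The two ends occupy bounded regions and cost a bounded energy.

Since $\frac12|\nabla_\perp\hat{\bf l}|^2\ge B_3\ge0$, the energy density along the string obeys

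$$
f\le B_3+\frac{2(\partial_\rho F+F/\rho)^2}{(1+F^2)^2}+\frac{2(\partial_zF)^2}{(1+F^2)^2}+\frac b2B_3^2+\frac12B_\rho^2+|\nabla\sqrt{1-s}|^2 .
$$

We integrate these terms over the plane.

- The first term gives $4\pi$.
- The second vanishes for $\rho<y/2$ and gives $O(a^2/y^2)$.
- The third equals $2a'^2\rho^2/(a^2+\rho^2)^2$ for $\rho<y/2$, and this region gives at most $4\pi a'^2\ln(y/a)$. The cutoff region adds $O(a^2/y^2)$.
- The fourth gives at most $\gamma/a^2+O(a^4/y^6)$, by Eq. (9).
- The fifth, with $|B_\rho|=|\partial_z\theta|\sin\theta/\rho$, gives $O(y^{-2})$. The last gives $O(a^{-4})$.

With the radius chosen in Eq. (23), the third and fourth terms are equal to leading order, and

$$
\int f\,d^2x\le4\pi+4\pi\sqrt{\frac b3}\,\frac{\sqrt{\ln y}}y+C\,\frac{\ln\ln y}{y\sqrt{\ln y}} . \tag{24}
$$

By symmetry and $y\le z$,

$$
\int_{y\ge y_0}\frac{\sqrt{\ln y}}y\,dz\le2\int_1^R\frac{\sqrt{\ln z}}z\,dz=\frac43L^{3/2}.
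$$

The last term of Eq. (24) integrates to $O(L^{1/2}\ln L)$. This proves the upper bound in Eq. (22).

### B. Lower bound

Take any admissible configuration, with energy ${\cal E}$. We call the planes with $1<z<R-1$ inner, and those with $z<-1$ or $z>R+1$ outer.

Outside the unit balls $\boldsymbol\omega$ is integrable, since $|\boldsymbol\omega|\le f$. Gauss's theorem with a cutoff at infinity then shows that $\int\omega_3=4\pi$ in almost every inner plane. There we define $\delta(z)$ by Eq. (11). In the outer planes we put $\delta(z)=\|D_\perp\Psi\|_2^2$, and in the two remaining slabs $\delta(z)=0$. With $u=-\ln\mu$, Eqs. (7) and (20) give

$$
{\cal E}\ge4\pi(R-2)+\int\delta\,dz+4\pi\int du\int dz\,(\partial_zg_\mu)^2. \tag{25}
$$

We will prove that, for large $R$,

$$
{\cal E}\ge4\pi R+c_*L^{3/2}-CL^{1/2}\ln L+\frac12\int_{\delta>\delta_0}\delta\,dz . \tag{26}
$$

If $\int\delta\,dz>L^2$, this follows at once from Eq. (25). Assume therefore that $\int\delta\,dz\le L^2$.

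The idea is to share the excess energy among the wavelengths between $a$ and $a^2$. Put $t=\ln g_\mu(z)$ and $w=2\ln L$, and introduce the region

$$
T=\{(t,u):\ t\le L/2-w,\quad t+w\le u\le2t-w\}. \tag{27}
$$

In $T$ one has $t\ge2w$ and $\mu<1$. Writing $g=g_\mu(z)$, one also has $\mu g\le L^{-2}$ and $1/g\le L^{-2}\mu g$.

*(i) One wavelength.* In an inner or outer plane, $(t,u)\in T$ implies

$$
\delta(z)\ge(1-\epsilon)\,\gamma/g^2,\qquad \epsilon=CL^{-2}. \tag{28}
$$

To see this we may assume $\delta\le\gamma/g^2$. Then $\delta\le\delta_0$ and $\sqrt\delta\le CL^{-2}\mu g$. In an outer plane this is impossible, since Eq. (8) gives $\sqrt{4\pi}\,\mu g\le\sqrt{2\delta}$.

In an inner plane, Eq. (12) and $\|P_\mu\nabla({\bf n}-\hat{\bf l})\|_2\le\mu\|{\bf n}-\hat{\bf l}\|_2$ give

$$
\big|\sqrt{4\pi}\,\mu g-\Gamma(a\mu)\big|\le C\sqrt\delta. \tag{29}
$$

The monotonicity of $\Gamma$ and its form at small argument imply $a\le(1+CL^{-2})g$. Equation (28) now follows from Eq. (13).

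*(ii) Sum over wavelengths.* Define $V(u,z)=\gamma e^{-2t}/t$ when $(t,u)\in T$, and $V=0$ otherwise. For fixed $z$, let $t_*\ge2w$ be the infimum of $t$ over those $u$ for which $V\neq0$. For all such $u$ one has $u\ge t_*+w$ and $t\ge\max\{t_*,(u+w)/2\}$. Therefore

$$
\int V\,du\le\frac\gamma{t_*}\Big[(t_*-2w)e^{-2t_*}+\int_{2t_*-w}^\infty e^{-u-w}du\Big]\le\gamma e^{-2t_*}.
$$

In every plane this is at most $\gamma L^{-8}$, which is below $\delta_0/2$ for large $R$. In inner and outer planes it is also at most $\delta/(1-\epsilon)$, by Eq. (28). The two slabs have total thickness 4. Hence

$$
\int\delta\,dz\ge(1-\epsilon)\iint V\,du\,dz+\frac12\int_{\delta>\delta_0}\delta\,dz-C. \tag{30}
$$

*(iii) Each wavelength is crossed twice.* For fixed $u$, the section of $T$ is the interval from $(u+w)/2$ to $\tau=\min(u,L/2)-w$. If it is nonempty, then $u\le L-3w$ and

$$
\mu e^\tau\ge e^{(w-u)/2}\ge L^4/\sqrt R .
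$$

There is an inner plane with $\delta\le2L^2/R$. By Eq. (13) its lump has $a\ge\sqrt R/(CL)$, so that

$$
\Gamma(a\mu)\ge C^{-1}\min(a\mu,1)\ge C^{-1}L\,\mu e^\tau .
$$

The error in Eq. (29) is at most $CL/\sqrt R\le CL^{-3}\mu e^\tau$. Thus $g_\mu\ge e^\tau$ in this plane.

On both sides there are outer planes with arbitrarily small $\delta$, and hence with arbitrarily small $g_\mu$. By continuity, $t(z)$ crosses the whole section of $T$ at least twice.

*(iv) Total energy.* For $(t,u)\in T$, the inequality between the arithmetic and geometric means gives

$$
4\pi(\partial_zg_\mu)^2+(1-\epsilon)V\ge2\sqrt{4\pi\gamma(1-\epsilon)}\;\frac{|\partial_zt|}{\sqrt t}.
$$

After integration over $z$ and $u$, the two crossings contribute at least

$$
4\sqrt{4\pi\gamma(1-\epsilon)}\int_T\frac{dt\,du}{\sqrt t}
=4\sqrt{4\pi\gamma(1-\epsilon)}\int_{2w}^{L/2-w}\frac{t-2w}{\sqrt t}\,dt
=\frac83\sqrt{4\pi\gamma}\,\Big(\frac L2\Big)^{3/2}-O(wL^{1/2}).
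$$

With $\gamma=8\pi b/3$ the leading term is $c_*L^{3/2}$. Equations (25) and (30) now give Eq. (26). This completes the proof of Eq. (22).

### C. Structure of the string

Consider any configuration with ${\cal E}\le E(R)+1$. By Eqs. (22) and (26), the planes with $\delta>\delta_0$ have total thickness at most $CL^{1/2}\ln L$. In every other inner plane, Eq. (12) shows that the order parameter is close to a texture without singularities.

In the core of an Abrikosov or half-quantum vortex, $\Psi$ stays at a finite distance from ${\cal M}$ over a finite area. For small $\delta_0$, a plane which cuts such a core must have $\delta>\delta_0$. Singular vortices can therefore occupy only a length $O(L^{1/2}\ln L)$ of the string. The last term in Eq. (26) is the price of a longer piece, and is a quantitative form of the attraction between monopole and hedgehog proposed in Ref. [4].

In all but a fraction $CL^{-1/2}$ of the inner planes, the radius satisfies

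$$
R^{1/2}L^{-1}\le a\le CR^{1/2}L^{3/4}. \tag{31}
$$

The lower bound follows from Eq. (13) and $\int\delta\,dz\le CL^{3/2}$.

For the upper bound, take a plane with $\delta\le\delta_0$ and put $\mu=1/a$. By Eq. (29), $\|P_\mu\nabla{\bf n}\|_2\ge\Gamma(1)/2$ there, provided $\delta_0$ was chosen small enough. In some outer plane with $-R<z<-1$ the same norm is at most $CL^{3/4}R^{-1/2}$. The difference between the two values cannot exceed

$$
\mu\sqrt{2R}\,\Big(\int|\partial_z{\bf n}|^2d^3x\Big)^{1/2}\le C\mu R^{1/2}L^{3/4}.
$$

This gives the right side of Eq. (31).

## VI. Discussion: Semilocal strings and anisotropic materials

The derivation also applies to the semilocal model [9,17], in which $\Psi\in\mathbb C^2$, $Q=0$, and the elementary monopole has flux $2\pi$. The vacuum manifold is $S^3$, and $\hat{\bf l}=\Psi^\dagger\boldsymbol\sigma\Psi$, where $\boldsymbol\sigma$ are the Pauli matrices. Equation (5) becomes $|D\Psi|^2={\bf j}^2+\frac14|\nabla\hat{\bf l}|^2$ and $\omega_3=J/2$, and the Lipschitz constant of ${\bf n}$ is 2. The tension and the stiffness in Eq. (20) change from $4\pi$ to $2\pi$, and $\gamma$ becomes $2\pi b/3$. In Eq. (23), $a^2$ is divided by $\sqrt2$. With these replacements Secs. III and V give, for $\beta>1$,

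$$
E(R)=2\pi R+\frac{4\pi}3\sqrt{\frac{2b}3}\;L^{3/2}+O(L^{1/2}\ln L). \tag{32}
$$

The string does spread, but only to a width of order $R^{1/2}$ up to logarithms, and confinement survives. The argument for a Coulomb law in Refs. [11,12] concerns the borderline $\beta=1$. Even there, Eq. (7) gives $E\ge2\pi(R-2)$ in the classical theory.

The exact coefficients refer to the one-constant gradient energy. Suppose that it is replaced by a form lying between $K_-|D\Psi|^2$ and $K_+|D\Psi|^2$, with $0<K_-\le1\le K_+$. Then the energy lies between $K_-E(R)$ and $K_+E(R)$, so the tension still contains no factor $\ln\kappa$.

Crystal anisotropy and spin-orbit coupling can lift the degeneracy of $\hat{\bf l}$. We expect them to stop the growth of the string at some radius, and we have not treated this crossover. Quantum fluctuations [13] and the fermions living in the texture are also outside the present calculation. Their effect on the $(\ln R)^{3/2}$ term remains to be found.
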